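\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of convergence for\\ Chern-Moser-Beloshapka normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lamel and Stolovitch constructed a formal normal form for real-analytic Levi-nondegenerate submanifolds of any codimension. Their main theorem asserts that it converges when it satisfies an additional nonlinear identity. We prove convergence without this identity, by one linear estimate and one majorant inequality. The proof applies to every model quadric once the Fischer product defining the normal form is suitably scaled. With the normalization conditions exactly as printed by Lamel and Stolovitch, it applies to all model quadrics outside an explicit exceptional class; for that class it only reduces the question to the convergence of the $(1,1)$-term. The convergence theorem of Chern and Moser also follows.
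\end{abstract}

\section{Introduction}

This paper concerns germs of real-analytic submanifolds $M\subset\C^n_z\times\C^d_w$ of the form
\begin{equation}\label{e:M}
\imag w=Q(z,\bar z)+\tilde\Phi(z,\bar z,\real w),\qquad Q=(\bar z^TJ_1z,\dots,\bar z^TJ_dz).
\end{equation}
Throughout, the Hermitian matrices $J_1,\dots,J_d$ are linearly independent and their kernels intersect trivially; this is Levi-nondegeneracy. We give $z$ the weight $1$ and $w$ the weight $2$, and all terms of $\tilde\Phi$ have weight at least $3$. We say that a formal biholomorphism $H$ fixing $0$ \emph{puts $M$ in the form $\Phi$} if it maps
\[
\imag w=Q(z,\bar z)+\Phi(z,\bar z,u),\qquad u=\real w,
\]
into $M$, where $\Phi$ is a real formal series with terms of weight at least $3$. We call $H$ \emph{unipotent} if $H=(z+f,w+g)$, where the terms of $f$ have weight at least $2$ and those of $g$ weight at least $3$. The problem is to find conditions on $\Phi$ that can always be achieved, that determine $H$ up to finitely many parameters, and that force $H$ to converge.

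For $d=1$ it was solved by Chern and Moser \cite{CM}, who obtained convergence from ordinary differential equations. Beloshapka \cite{Be} set up the formal theory for all $d$; for convergent normal forms in codimension two in $\C^4$, see Ezhov and Schmalz \cite{ES}. The work closest to ours is that of Lamel and Stolovitch \cite{LS}. They wrote down explicit normalization conditions for all $n$ and $d$. Their main theorem \cite[Theorem 3]{LS} asserts that $H$ converges provided the normal form satisfies
\begin{equation}\label{e:LS}
\Phi_{1,1}'\Phi_{1,2}\pm\Phi_{1,2}'(Q+\Phi_{1,1})=0.
\end{equation}
Here $\Phi_{p,q}$ is the part of bidegree $(p,q)$ in $(z,\bar z)$ and the prime is the derivative in $u$; both signs occur in \cite{LS}. Their proof expands the nonlinear terms up to bidegree $(3,3)$, uses \eqref{e:LS} to remove derivatives of too high order, and applies the big denominators theorem of \cite{St}. More recently, Olver, Sabzevari and Valiquette \cite{OSV} deduced from the Cartan-K\"ahler theorem a general convergence result for normal forms given by well-posed cross-sections, which includes that of \cite{CM}. We use none of these convergence results.

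The conditions of \cite{LS} are orthogonality relations for a Fischer product. Such a product can be rescaled in each degree, and \cite[\S2.3]{LS} treats two scalings as interchangeable. The scaling does, however, affect the \emph{diagonal} conditions, which couple $\Phi_{1,1}$, $\Phi_{2,2}$ and $\Phi_{3,3}$. We use a third scaling, and leave all the other conditions as they are. This gives a space $\cN$ of normal forms and a space $\cN^w\supset\cN$ of weak normal forms, written out in \S\ref{ss:conditions}. The next three statements correspond to Theorems 1--3 of \cite{LS}, and hold for every $Q$.

\begin{theorem}\label{t:formal}
Let $M$ be given by \eqref{e:M}, with $\tilde\Phi$ a formal series. There is a unipotent $H$ that puts $M$ in a form $\Phi\in\cN$. It is unique once its component in a certain finite-dimensional space, depending only on $Q$, is prescribed. The same holds for $\cN^w$ if in addition $f(0,w)$, any series vanishing at $0$, is prescribed.
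\end{theorem}

\begin{theorem}\label{t:weak}
Let $M$ be real-analytic, and let a unipotent $H$ put $M$ in a form $\Phi\in\cN^w$. If $f(0,w)$ converges, then so do $H$ and $\Phi$.
\end{theorem}

\begin{theorem}\label{t:main}
Let $M$ be real-analytic. If a formal biholomorphism $H$ puts $M$ in a form $\Phi\in\cN$, then $H$ and $\Phi$ converge.
\end{theorem}

Thus \eqref{e:LS} is not needed. We also treat the unscaled diagonal conditions. Call $Q$ \emph{exceptional} if $d\ge2$ and there are nonzero $\xi,e\in\C^d$ and complex matrices $A,A'$ with
\begin{equation}\label{e:exc}
Q(Az,\bar z)+Q(z,A'\bar z)=\Big(\sum_\nu\xi_\nu Q_\nu(z,\bar z)\Big)e .
\end{equation}
A generic $Q$ is not exceptional, unless $n=d=2$ (Appendix \ref{a:exc}).

\begin{theorem}\label{t:printed}
Replace the diagonal conditions in $\cN$ and $\cN^w$ by those printed in \cite[\S2.4]{LS}. Theorems \ref{t:weak} and \ref{t:main} remain true if $Q$ is not exceptional. They remain true for every $Q$ if $\Phi_{1,1}$ is assumed to converge.
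\end{theorem}

In one respect this falls short of the literal statement of \cite[Theorem 3]{LS}. For exceptional $Q$ and the printed diagonal conditions, we do not prove that \eqref{e:LS} implies convergence. As far as we can see, the argument of \cite{LS} does not settle that case either: it needs a certain projection to lose no derivatives, and Appendix \ref{a:exc} shows that this fails for $Q=(|z_1|^2,|z_2|^2)$. This is why we rescale. We do not claim that the literal statement is false.

The proof has two ingredients. First, we measure a term of low bidegree $(p,q)$ together with $3-(p+q)/2$ derivatives in $u$, in the manner of Douglis and Nirenberg \cite{DN}. The linearized equation is then solved without loss. Second, we differentiate the nonlinear equation along the weighted dilations. One term of the result still loses half a derivative, but it is holomorphic and can be absorbed in the unknown $g$. This device is akin to Alinhac's good unknown \cite{Al}. The formal linear algebra is that of \cite{Be,LS}, and the principle that the gain in the linear equation pays for the derivatives in the nonlinear terms is that of \cite{St}. We return to the hypersurface case in Section \ref{s:CM}.

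\section{Framework}

\subsection{Types and weights}

Series in $(z,\bar z,u)$ may be vector or matrix valued. The part $F_{p,q}$ of $F$ is said to have \emph{type} $(p,q)$, and $F_{p,q,k}$ is its part of degree $k$ in $u$. If $F=F_{p,q,k}$, we call $F$ \emph{pure} of degree $k$. The series $\bar F$ is obtained by conjugating the coefficients and exchanging $z$ with $\bar z$; this defines $\real F$ and $\imag F$. We identify holomorphic series in $(z,w)$ with series in $(z,u)$, and write $f_p$ for $f_{p,0}$. Put
\[
\K f=Q(f,\bar z),\qquad \Delta=\sum_\nu Q_\nu\,\partial_{u_\nu},\qquad F[\varphi]=F(z,\bar z,u+i\varphi),
\]
so that $F[Q]=e^{i\Delta}F$. A triple $(f,g,\Phi)$ has \emph{order} $j$ if $f$ is homogeneous of weight $j+1$ and $g,\Phi$ are homogeneous of weight $j+2$. A superscript $(j)$ denotes the part of order $j$. Constants implied by $\lesssim$ and $\asymp$ depend only on $Q$.

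\subsection{Fischer products}

In the Fischer product $\inp{\cdot}{\cdot}$, different components and different monomials are orthogonal, and $z^a\bar z^bu^\alpha$ has squared length $a!\,b!\,\alpha!$. The product of two real polynomials is real. Differentiation is adjoint to multiplication by the corresponding variable, so
\[
\K^*F=\sum_\nu J_\nu\,\partial_{\bar z}F_\nu\quad(F\text{ linear in }\bar z),\qquad \Delta^*=\sum_\nu u_\nu\,\partial_z^TJ_\nu\partial_{\bar z}.
\]
The \emph{balanced} product $\inp{\cdot}{\cdot}_b$ is obtained by multiplying the Fischer product by $k!$ in degree $k$ in $u$. For this product the adjoint of $\K$ is still $\K^*$, and the adjoint of $\Delta$ is given in degree $k$ by $\Delta^\dagger=\Delta^*/(k+1)$.

The following lemma is our only source of a gain of derivatives. Its proof is a standard computation in Fock space (compare \cite{NS}), and its hypothesis is an ellipticity condition of the kind used in \cite{KKS}.

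\begin{lemma}\label{l:elliptic}
Let $A_1,\dots,A_d\colon E\to E'$ be linear maps of finite-dimensional Hermitian spaces such that $\sum\xi_\nu A_\nu$ is injective for all $\xi\in\C^d\setminus\{0\}$, and let $A=\sum A_\nu\partial_{u_\nu}$. There is $\varepsilon>0$ such that $\inp{AF}{AF}\ge\varepsilon k\inp FF$ for all $E$-valued homogeneous polynomials $F(u)$ of sufficiently large degree $k$.
\end{lemma}

\begin{proof}
The Fischer product in $u$ is the $L^2$ product for the measure $m$ on $\C^d$ with density $\pi^{-d}e^{-|u|^2}$. The relation $u_\mu\partial_{u_\nu}=\partial_{u_\nu}u_\mu-\delta_{\mu\nu}$ gives
\[
\inp{AF}{AF}+\sum_\nu\inp{A_\nu F}{A_\nu F}=\sum_{\mu,\nu}\inp{u_\mu A_\nu F}{u_\nu A_\mu F}=\int\Big|\sum_\nu\bar u_\nu A_\nu F(u)\Big|^2dm .
\]
By compactness of the unit spheres, there is $\varepsilon>0$ such that the integral is at least $2\varepsilon\int|u|^2|F(u)|^2dm=2\varepsilon(k+d)\inp FF$. The sum on the left is at most a fixed multiple of $\inp FF$.
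\end{proof}

\subsection{Normalization conditions}\label{ss:conditions}

For a real $\C^d$-valued series $\Phi$ with terms of weight at least $3$, consider the conditions
\begin{gather}
\Phi_{p,0}=0\quad(p\ge0),\label{e:N0}\\
\K^*\Phi_{p,1}=0\quad(p\ge2),\label{e:N1}\\
\K^*(\Delta^*)^2(\Phi_{2,3}+i\Delta\Phi_{1,2})=0,\label{e:Noff}\\
6\,\delta\Phi_{1,1}=\delta^3\Phi_{3,3},\qquad \K^*(\Phi_{1,1}-i\,\delta\Phi_{2,2}-c\,\delta^2\Phi_{3,3})=0.\label{e:Nd}
\end{gather}
The space $\cN$ is defined by all four, with $\delta=\Delta^\dagger$ and $c=\frac12$. Omitting \eqref{e:Noff} gives $\cN^w$. The conditions printed in \cite{LS} are the same, with $\delta=\Delta^*$ and $c=1$. (The Fischer adjoint of the linearized operator gives $c=\frac12$, see \eqref{e:adj} below. We prove Theorem \ref{t:printed} for both values.) All the conditions are linear over the reals and hold weight by weight.

\subsection{Two seminorms}

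For $F=F_{p,q,k}$ let $|F|^2=\inp FF/(p!\,q!\,k!)$, as in \cite{LoSt}. Then $|F|$ is the Euclidean norm of the tensor that represents $F$ and is symmetric in each of the three groups of variables. Symmetrization is an orthogonal projection, so for pure polynomials
\begin{equation}\label{e:pure}
|FG|\le|F|\,|G|,\qquad|\partial_{u_\nu}F|\le k|F|.
\end{equation}
Also, $|F|$ is at least the supremum of $F$ on the product of the unit balls, and at most the sum of the moduli of the coefficients of $F$.

The function
\[
s(p,q)=\max\Big\{3-\frac{p+q}2,\ 1-p,\ 1-q\Big\}
\]
is symmetric, is nonincreasing in each variable, and satisfies $s(p+1,q+1)=s(p,q)-1$. It is nonnegative when $q\le1$ or $p+q\le6$, which covers all types in \eqref{e:N0}--\eqref{e:Nd}. Let $\omega_s(k)=(1+k)^s$ for $s\ge0$ and $\omega_s(k)=0$ for $s<0$. For a polynomial $F$ put
\[
\|F\|=\sum_{p,q,k}\omega_{s(p,q)}(k)\,|F_{p,q,k}|,\qquad \|F\|'=\sum_{p,q,k}\omega_{s(p,q+1)}(k)\,|F_{p,q,k}|.
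\]
Thus $\|F\|'\le\|F\|=\|\bar F\|$.

\begin{lemma}\label{l:rules}
Both seminorms are submultiplicative, and the following hold.
\begin{enumerate}
\item[(a)] If $G$ vanishes at $\bar z=0$, then $\|FG\|$ and $\|GF\|$, when defined, are at most $\|F\|'\|G\|$.
\item[(b)] If $G$ is scalar and contains only types $(p,q)$ with $p,q\ge|\alpha|$, then $\|G\,\partial_u^\alpha F\|\le\|G\|\|F\|$ and $\|G\,\partial_u^\alpha F\|'\le\|G\|\|F\|'$. In particular $\|\Delta F\|\lesssim\|F\|$.
\item[(c)] If $h=(f,g)$ has order $j\ge1$, then $\|h\|\le2j\|h\|'$ and $\|\partial_{w_\nu}h\|'\le j\|h\|'$.
\item[(d)] $\|\K f\|\asymp\|f\|'$ for holomorphic $f$.
\item[(e)] $\|\Delta F\|\asymp\|F\|$ for pure $F$ of large degree and of type $(p,q)$ with $p,q\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider pure polynomials. The weight $\omega_s(k)$ is nondecreasing in $s$ and in $k$, and
\[
\omega_s(k+k')\le\omega_s(k)\,\omega_s(k'),\qquad k^r\omega_{s-r}(k)\le\omega_s(k)\quad(r\ge0).
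\]
Types add in a product, so its exponent $s$ is at most that of either factor. With \eqref{e:pure}, this gives submultiplicativity. Let $F$ have type $(p,q)$. In (a) the exponent of the product is also at most $s(p,q+1)$. In (b) it is at most $s(p,q)-|\alpha|$, or $s(p,q+1)-|\alpha|$ for the second seminorm. This proves (a) and (b).

For (c), note that $h$ has degree $k\le j$ in $w$, that $s(p,1)\ge0$, and that $s(p,0)\le s(p,1)+1$. For (d), we have $|\K f|^2=\sum|J_\nu f|^2$, and $\sum J_\nu^2$ is positive definite. For (e), the polynomial $\sum\xi_\nu Q_\nu$ is nonzero when $\xi\ne0$, so multiplication by it is injective. Lemma \ref{l:elliptic} therefore gives $|\Delta F|\gtrsim k|F|$, and $s(p+1,q+1)=s(p,q)-1\ge0$.
\end{proof}

\section{The conjugacy equation and its \texorpdfstring{$(p,q)$}{(p,q)}-terms}\label{s:conj}

Let $H=\mathrm{id}+h$ be unipotent, with $h=(f,g)$. Write $\varphi=Q+\Phi$, $\bff=f[\varphi]$ and $\bfg=g[\varphi]$. Then $H$ puts $M$ in the form $\Phi$ if and only if
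\begin{equation}\label{e:conj}
\Phi+\imag\big(\bfg-2iQ(\bff,\bar z)\big)=Q(\bff,\bar\bff)+\tilde\Phi(z+\bff,\bar z+\bar\bff,u+\real\bfg).
\end{equation}
The linear part of the left side is $\Phi+\cL(f,g)$, where
\[
\cL(f,g)=\imag e^{i\Delta}(g-2i\K f).
\]
We therefore study, in a fixed order $j\ge1$ and with $R$ real, the equation
\begin{equation}\label{e:lin}
\cL(f,g)+\Psi=R .
\end{equation}

The $(p,0)$-term of $\cL(f,g)$ is $\imag g_0$ for $p=0$, is $g_1/2i-\overline{\K f_0}$ for $p=1$, and is $g_p/2i$ for $p\ge2$. Hence $\Psi$ satisfies \eqref{e:N0} exactly when
\begin{equation}\label{e:g}
g=g^R+\psi+2i\,\overline{\K f_0},\qquad g^R=iR_{0,0}+2i\sum_{p\ge1}R_{p,0},
\end{equation}
where $\psi=\real g_0$ is free. Put $\hat R=R-\cL(0,g^R)$. Equation \eqref{e:lin} becomes
\[
\ell+\Psi=\hat R,\qquad \ell=(\sin\Delta)(\psi+4\imag\K f_0)-2\real\, e^{i\Delta}\sum_{p\ge1}\K f_p .
\]
Writing $2\K f_1=P+iS$ with $P$ and $S$ real, we read off
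\begin{gather}
\ell_{2,3}+i\Delta\ell_{1,2}=2\Delta^2\K f_0,\qquad \ell_{2,1}=2i\Delta\overline{\K f_0}-\K f_2,\qquad \ell_{p,1}=-\K f_p\quad(p\ge3),\notag\\
\ell_{1,1}=\Delta\psi-P,\qquad \ell_{2,2}=\Delta S,\qquad \ell_{3,3}=\tfrac16\Delta^2(3P-\Delta\psi).\label{e:diag}
\end{gather}
The last line can be rearranged as
\begin{equation}\label{e:invert}
\tfrac13\Delta^3\psi=\ell_{3,3}+\tfrac12\Delta^2\ell_{1,1},\qquad P=\Delta\psi-\ell_{1,1},\qquad \Delta S=\ell_{2,2}.
\end{equation}
Define the real-linear operator
\[
D_c(\psi,f_1)=(\Delta\psi-P)+\Delta S+\Delta^2\big(cP-\tfrac16\Delta\psi\big),
\]
so that $D_{1/2}(\psi,f_1)=\ell_{1,1}+\ell_{2,2}+\ell_{3,3}$. For either of our two products, with $\delta$ the corresponding adjoint of $\Delta$, and for real $\Psi$,
\begin{equation}\label{e:adj}
\begin{aligned}
\inp{\Psi}{D_c(\psi,f_1)}={}&\inp{\delta\Psi_{1,1}-\tfrac16\delta^3\Psi_{3,3}}{\psi}\\
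&-2\real\inp{\K^*(\Psi_{1,1}-i\,\delta\Psi_{2,2}-c\,\delta^2\Psi_{3,3})}{f_1}.
\end{aligned}
\end{equation}
So \eqref{e:Nd} says that $\Psi$ is orthogonal to the range of $D_c$. Given \eqref{e:g}, the conditions \eqref{e:Noff}, \eqref{e:N1} and \eqref{e:Nd} for $\Psi\in\cN$ are thus equivalent, respectively, to the following.
\begin{enumerate}
\item[(A)] $2\Delta^2\K f_0$ is the orthogonal projection of $\hat R_{2,3}+i\Delta\hat R_{1,2}$ on the range of $\Delta^2\K$.
\item[(B)] $-\K f_2$ and $-\K f_p$, $p\ge3$, are the orthogonal projections of $\hat R_{2,1}-2i\Delta\overline{\K f_0}$ and of $\hat R_{p,1}$ on the range of $\K$.
\item[(C)] $D_{1/2}(\psi,f_1)$ is the orthogonal projection, for the balanced product, of $\hat R_{1,1}+\hat R_{2,2}+\hat R_{3,3}$ on the range of $D_{1/2}$.
\end{enumerate}

\section{The formal normal form: Proof of Theorem \ref{t:formal}}

The terms of weight $j+2$ in \eqref{e:conj} form an equation \eqref{e:lin} for $(f^{(j)},g^{(j)},\Phi^{(j)})$, in which $R$ is determined by $\tilde\Phi$ and the terms of order less than $j$. We solve these equations successively: (A) gives $f_0$, then (B) gives $f_p$ for $p\ge2$, (C) gives $(\psi,f_1)$, and \eqref{e:g} gives $g$.

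Since $\K$ is injective, the only freedom is the component of $(f_0,\psi,f_1)$ in the space $\ker\Delta^2\K\times\ker D_{1/2}$. By \eqref{e:invert} and Lemma \ref{l:rules}(d,e), this space is zero in all large orders. Its sum over $j\ge1$ is the finite-dimensional space of the statement. For $\cN^w$ we omit (A), use the given $f_0$, and keep only $\ker D_{1/2}$. \qed

\section{Convergence: Proof of Theorems \ref{t:weak} and \ref{t:main}}

\subsection{Step 1: The linear estimate}

\begin{proposition}\label{p:linear}
If \eqref{e:lin} holds in a sufficiently large order and $\Psi\in\cN^w$, then
\begin{equation}\label{e:estimate}
\|f\|'+\|g\|+\|\Psi\|\lesssim\|R\|+\|f_0\|'.
\end{equation}
If $\Psi\in\cN$, then moreover $\|f_0\|'\lesssim\|R\|$.
\end{proposition}

\begin{proof}
We use Lemma \ref{l:rules}(b,d,e) throughout. We have $\|\cL(f,g)\|\lesssim\|f\|'+\|g\|$ and $\|g^R\|\le2\|R\|$, so $\|\hat R\|\lesssim\|R\|$. On polynomials of one type and one weight, $\|\cdot\|$ is a multiple of the Fischer norm, and orthogonal projections do not increase it. Hence (A), when imposed, gives $\|f_0\|'\lesssim\|R\|$, and (B) gives $\sum_{p\ge2}\|f_p\|'\lesssim\|R\|+\|f_0\|'$.

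The diagonal terms, $\psi$ and $f_1$ occur only when $j+2=2l$ is even. If $F$ has weight $2l$ and type $(p,p)$ with $1\le p\le3$, then
\[
\inp FF_b^{1/2}=p!\,(l-p)!\,|F|\asymp(l-3)!\;l^{3-p}|F|\asymp(l-3)!\,\|F\|.
\]
The factor $(l-3)!$ is the same for the three types; this is the purpose of the balanced product. So the projection in (C) is bounded for $\|\cdot\|$, uniformly in $l$, and \eqref{e:invert} gives
\begin{equation}\label{e:diagest}
\|\psi\|+\|f_1\|'\lesssim\|R\|.
\end{equation}
Finally \eqref{e:g} bounds $g$, and \eqref{e:lin} bounds $\Psi$.
\end{proof}

\subsection{Step 2: The majorant inequality}

\begin{proposition}\label{p:majorant}
Let $\tilde\Phi$ converge, and let $(h,\Phi)$ be a formal solution of \eqref{e:conj} satisfying \eqref{e:N0}. Suppose there is a constant $C$ such that, for all large $j$ and all holomorphic $\C^d$-valued $\gamma$ of weight $j+2$,
\begin{equation}\label{e:hyp}
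\|f^{(j)}\|'+\|\gamma\|+\|\Phi^{(j)}\|\le C\,\|\cL(f^{(j)},\gamma)+\Phi^{(j)}\|+C^j .
\end{equation}
Then $h$ and $\Phi$ converge.
\end{proposition}

\begin{proof}
Multiply the parts of order $j$ of $h$, $\Phi$ and $\tilde\Phi$ by $t^j$, and keep the same names for the results. They are power series in $t$ with polynomial coefficients and no constant term. They still satisfy \eqref{e:conj}, since this operation is conjugation by the dilation $(z,w)\mapsto(tz,t^2w)$. A dot will denote $t\partial_t$.

\smallskip\noindent\emph{The differentiated equation.}
For $(a,b)\in\C^n\times\C^d$ put
\[
B(a,b)=b-2iQ(a,\bar z),\qquad \beta(a,b)=-2iQ(a,\bar\bff)-2i\tilde\Phi_z\,a-i\tilde\Phi_u\,b .
\]
We regard $B$ and $\beta$ as matrices. Here and below, $\tilde\Phi_z$, $\tilde\Phi_u$ and the partial derivative $\tilde\Phi_t$ are evaluated at $(z+\bff,\bar z+\bar\bff,u+\real\bfg)$. Applying $t\partial_t$ to \eqref{e:conj} gives
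\[
\dot\Phi+\imag\Big\{(B+\beta)\big(\dot h[\varphi]+i\,h_w[\varphi]\,\dot\Phi\big)\Big\}=t\tilde\Phi_t .
\]
Let $\beta_0=\beta|_{\bar z=0}$, and introduce the new holomorphic unknown
\[
\gamma=\dot g+\beta_0\dot h .
\]
Its coefficient of $t^j$ has weight $j+2$. Put $G=(B+\beta_0)\dot h=\gamma-2i\K\dot f$. Then $\cL(\dot f,\gamma)=\imag G[Q]$, so
\begin{equation}\label{e:key}
\cL(\dot f,\gamma)+\dot\Phi=t\tilde\Phi_t-\imag\Big\{\big(G[\varphi]-G[Q]\big)+\big(\beta-\beta_0[\varphi]\big)\dot h[\varphi]+i(B+\beta)\,h_w[\varphi]\,\dot\Phi\Big\}.
\end{equation}
By \eqref{e:N0}, the factors $\beta-\beta_0[\varphi]$ and $\dot\Phi$ vanish at $\bar z=0$. So by Lemma \ref{l:rules}(a), we will need only the weaker seminorm of $\dot h$ and $h_w$.

\smallskip\noindent\emph{Estimates.}
Apply the seminorms to each coefficient in $t$, so that $\|F\|$ and $\|F\|'$ become series in $t$, and let $\preceq$ denote coefficientwise inequality. The product rules of Lemma \ref{l:rules} hold with $\preceq$. Put
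\[
N=\|\dot h\|'+\|\gamma\|+\|\dot\Phi\|,
\]
a series without constant term. We write $X=O(Y)$ if $X\preceq Y\,\Theta(t,N)$ for some convergent series $\Theta$ in two variables with nonnegative coefficients. We have $\|\Phi\|\preceq N$, and $\|h\|$, $\|h_w\|'$, $\|G\|$ are $O(N)$ by Lemma \ref{l:rules}(c,d).

By \eqref{e:N0} and reality, $\varphi$ contains only types with $p,q\ge1$. Lemma \ref{l:rules}(b) therefore applies to each term of Taylor's formula $F[\varphi]=\sum_\alpha(i\varphi)^\alpha\partial_u^\alpha F/\alpha!$. It shows that $\|F[\varphi]\|\preceq e^{d(\|Q\|+N)}\|F\|$, likewise for $\|\cdot\|'$, and that $\|F[\varphi]-F[Q]\|\preceq e^{d\|Q\|}(e^{dN}-1)\|F\|$. In short,
\begin{equation}\label{e:subst}
\|F[\varphi]\|=O(\|F\|),\qquad\|F[\varphi]\|'=O(\|F\|'),\qquad\|F[\varphi]-F[Q]\|=O(N\|F\|).
\end{equation}
In particular, each component of $(z+\bff,\bar z+\bar\bff,u+\real\bfg)$ has seminorm $\preceq Z$, where $Z=1+\|h[\varphi]\|=O(1)$. The polynomials $j\tilde\Phi^{(j)}$, $\tilde\Phi^{(j)}_z$ and $\tilde\Phi^{(j)}_u$ have degree at most $j+2$. Since $\tilde\Phi$ converges, the moduli of their coefficients sum to at most $C_1^j$ for some $C_1$. Hence
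\[
\|t\tilde\Phi_t\|,\ \|\tilde\Phi_z\|,\ \|\tilde\Phi_u\|\preceq\sum_{j\ge1}(C_1t)^jZ^{j+2}=O(t),\qquad \|\beta_0\|\preceq\|\beta\|=O(t+N).
\]
By \eqref{e:subst} and Lemma \ref{l:rules}(a), the three terms in braces in \eqref{e:key} have seminorms $O(N^2)$, $O((t+N)N)$ and $O(N^2)$. Thus
\[
\|\cL(\dot f,\gamma)+\dot\Phi\|=O(t+N^2).
\]

Now apply \eqref{e:hyp} to $1/j$ times the coefficient of $t^j$ in $\gamma$, multiply by $jt^j$, and sum. The terms $jC^jt^j$ and the finitely many small $j$ contribute $O(t)$. So $\|\dot f\|'+\|\gamma\|+\|\dot\Phi\|=O(t+N^2)$. The same bound holds for $\|\dot g\|'\preceq\|\gamma\|+\|\beta_0\|\,\|\dot h\|'$. Altogether,
\begin{equation}\label{e:majorant}
N\preceq(t+N^2)\,\Theta(t,N)
\end{equation}
for some convergent $\Theta$ with nonnegative coefficients.

\smallskip\noindent\emph{Conclusion.}
By the implicit function theorem, $y=(t+y^2)\Theta(t,y)$ has an analytic solution with $y(0)=0$. The coefficient of $t^j$ on the right of \eqref{e:majorant} is a polynomial, with nonnegative coefficients, in the coefficients of $t,\dots,t^{j-1}$ in $N$. So $N\preceq y$ by induction, and $\sum_j\|h^{(j)}\|'t^j<\infty$ for some $t\in(0,1)$. The original series $h$ then converges uniformly for $|z|\le t$, $|w|\le t^2$. Hence $H^{-1}(M)$ is real-analytic, and its graphing function $Q+\Phi$ converges.
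\end{proof}

\subsection{Step 3: End of the proof}\label{ss:end}

Let $H$ be unipotent. Proposition \ref{p:linear}, applied to $(f^{(j)},\gamma,\Phi^{(j)})$, gives \eqref{e:hyp}. In the case of Theorem \ref{t:weak} we use here that $\|f_0^{(j)}\|'$ grows at most geometrically, because $f_0=f(0,w)$ converges. Proposition \ref{p:majorant} then gives convergence.

It remains to allow an arbitrary $H$ in Theorem \ref{t:main}. Write its $w$-component as $\lambda(z)+\kappa(z)+\sigma w$ plus terms of weight at least $3$, with $\lambda$ linear and $\kappa$ quadratic. Let $Az$ be the part of weight $1$ of its $z$-component. In weights $1$ and $2$ the mapping equation reads
\[
\imag\lambda=0,\qquad \imag\big(\kappa+\sigma(u+iQ)\big)=Q(Az,\overline{Az}).
\]
So $\lambda=\kappa=0$, the matrix $\sigma$ is real, and the invertible linear map $\Lambda=(Az,\sigma w)$ preserves $\imag w=Q$. The unipotent map $\Lambda^{-1}\circ H$ puts $\Lambda^{-1}(M)$, a real-analytic manifold of the form \eqref{e:M}, in the form $\Phi$. Hence it converges, and so does $H$. \qed

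\section{The unscaled diagonal conditions: Proof of Theorem \ref{t:printed}}\label{s:printed}

Let now $\delta=\Delta^*$ and $c\in\{\frac12,1\}$ in \eqref{e:Nd}, so that $\Psi$ is Fischer-orthogonal to the range of $D_c$. In the proof of convergence, the diagonal conditions were used only to obtain \eqref{e:diagest}. We work in a large weight $2l$ and put $x=\|\psi\|+\|f_1\|'$ and $r=\|R\|$. After dividing the Fischer product by $(l-3)!$, we have
\begin{equation}\label{e:unbalanced}
\inp FF\asymp l^{p-3}\|F\|^2\qquad\text{for $F$ of type $(p,p)$, $1\le p\le3$.}
\end{equation}

\subsection{Step 1: Arbitrary quadrics}

We claim that
\begin{equation}\label{e:step1}
x\lesssim r+\|\Psi_{1,1}\|.
\end{equation}
Substitute $\ell=\hat R-\Psi$ in the first identity of \eqref{e:invert}, and take the product with $\Delta^3\psi$. The first condition in \eqref{e:Nd} gives $\inp{\Psi_{3,3}}{\Delta^3\psi}=6\inp{\Psi_{1,1}}{\Delta\psi}$. By \eqref{e:unbalanced} and Lemma \ref{l:rules}(e), we obtain $\|\psi\|\lesssim r+\|\Psi_{1,1}\|$. The second identity of \eqref{e:invert} gives the same bound for $\|P\|$.

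On linear maps of $z$, fix a real-linear right inverse of $2\real\K$, defined on its range. Applying it to each coefficient of $P$ in $u$, we can write $f_1=a+b$ with $\|a\|'\lesssim\|P\|$ and $\real\K b=0$. Then
\[
2\Delta\imag\K b+\Psi_{2,2}=\hat R_{2,2}-2\Delta\imag\K a .
\]
The two terms on the left are orthogonal, since the first is $D_c(0,b)$. So $\|b\|'\lesssim r+\|a\|'$, which proves \eqref{e:step1}.

Thus Proposition \ref{p:linear} holds with $\|\Psi_{1,1}\|$ added on the right of \eqref{e:estimate}. If $\Phi_{1,1}$ converges, this extra term is absorbed by the term $C^j$ in \eqref{e:hyp}, and we conclude as in \S\ref{ss:end}. This proves the second assertion of the theorem.

\subsection{Step 2: Nonexceptional quadrics}

Put $y=\|3P-\Delta\psi\|$, so that $y\asymp\|\ell_{3,3}\|$ by \eqref{e:diag}. We have $\|\Psi_{p,p}\|\lesssim r+x$ for $1\le p\le3$, and $\Psi$ is orthogonal to
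\[
D_c(2c\psi,f_1)=(2c\Delta\psi-P)+\Delta S+2c\,\ell_{3,3}.
\]
By \eqref{e:unbalanced}, it follows that $|\inp{\Psi_{3,3}}{\ell_{3,3}}|\lesssim(r+x)x/l$. As $\ell_{3,3}=\hat R_{3,3}-\Psi_{3,3}$, this gives
\begin{equation}\label{e:y}
y^2\lesssim rx+x^2/l .
\end{equation}

Next we show that $\|\Psi_{1,1}\|\lesssim r+y$, using
\begin{equation}\label{e:11}
\Psi_{1,1}+\tfrac23\Delta\psi=\hat R_{1,1}+\tfrac13(3P-\Delta\psi).
\end{equation}
Suppose that $d\ge2$. On $\C^d$-valued forms of type $(1,1)$, let $\Pi$ be the orthogonal projection whose kernel consists of the left sides of \eqref{e:exc}. Then $\Pi P=0$. Since $Q$ is not exceptional, Lemma \ref{l:elliptic} applies to $\psi\mapsto\Pi\Delta\psi$. Hence $\|\psi\|\lesssim\|\Pi\Delta\psi\|\le y$, and \eqref{e:11} gives the bound.

Suppose that $d=1$. Then $\K^*$ is injective, and taking real parts in the second condition of \eqref{e:Nd} gives $\Psi_{1,1}=c(\Delta^*)^2\Psi_{3,3}$. The first condition now gives $(6c-1)\Delta^*\Psi_{1,1}=0$. So the two terms on the left of \eqref{e:11} are orthogonal, and the bound follows again.

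With \eqref{e:step1} and \eqref{e:y}, we obtain $x^2\lesssim r^2+rx+x^2/l$. Hence $x\lesssim r$ for large $l$. This is \eqref{e:diagest}, and the first assertion of the theorem follows. \qed

\section{On the theorem of Chern and Moser}\label{s:CM}

Let $d=1$ and let $J_1$ be diagonal with entries $\pm1$. Then $\Delta^*=uT$, where $T=\partial_z^TJ_1\partial_{\bar z}$ is the trace operator. The Chern-Moser conditions on $\Psi$ are \eqref{e:N0} together with
\[
\Psi_{p,1}=0\quad(p\ge1),\qquad T\Psi_{2,2}=T^2\Psi_{2,3}=T^3\Psi_{3,3}=0.
\]
They imply \eqref{e:N1}, \eqref{e:Noff}, the identity $6\Delta^*\Psi_{1,1}=(\Delta^*)^3\Psi_{3,3}$, and the orthogonality of $\Psi_{2,2}$ to the range of $\Delta$. Step 1 of Section \ref{s:printed} used nothing more, and here $\Phi_{1,1}=0$. So every formal map that puts a real-analytic Levi-nondegenerate hypersurface in Chern-Moser normal form converges.

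\appendix

\section{Exceptional quadrics}\label{a:exc}

This appendix justifies two remarks made in the introduction. It is not used in the proofs above.

\subsection{Genericity}

Let $J_\eta=\sum\eta_\nu J_\nu$ and $\chi(\eta)=\det J_\eta$. Equation \eqref{e:exc} says that $J_\eta A+A'^TJ_\eta=(e\cdot\eta)J_\xi$ for all $\eta$. Differentiating the determinant in this direction gives
\[
(e\cdot\eta)\,\partial_\xi\chi=\tr(A+A')\,\chi .
\]
If $d=2$ and $n\ge3$, a generic $\chi$ vanishes on $n$ distinct lines. The identity would make each of them an eigenline of the rank one map $\eta\mapsto(e\cdot\eta)\xi$, which is impossible.

If $d\ge3$, then $n\ge2$, and a generic $\chi$ is irreducible by Bertini's theorem. The identity then forces $\partial_\xi\chi=0$. Since $\chi$ is real, this also holds for some real $\xi\ne0$. The existence of such a $\xi$ is an algebraic condition on $Q$. It fails when $J_1=I$, because a Hermitian matrix $J_\xi$ with $\det(I+tJ_\xi)\equiv1$ is zero.

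So, unless $n=d=2$, the exceptional forms lie in a proper real algebraic subset.

\subsection{An unbounded projection}

Let $Q=(x_1,x_2)$ with $x_\nu=|z_\nu|^2$, and let $\delta=\Delta^*$. All vectors below have second component zero, and we write only the first. Take $g=\psi=u_1^ku_2$ and $f=f_1=\frac k6u_1^{k-1}u_2z_1$. Then
\[
\ell_{1,1}=\tfrac{2k}3u_1^{k-1}u_2x_1+u_1^kx_2,\qquad \ell_{2,2}=0,\qquad \ell_{3,3}=-\tfrac16k(k-1)u_1^{k-2}x_1^2x_2 .
\]
Since $\partial_{z_\nu}\partial_{\bar z_\nu}x_\nu^m=m^2x_\nu^{m-1}$, the polynomial
\[
\Psi=-\ell_{1,1}+a\,u_1^{k-3}u_2x_1^3+b\,u_1^{k-2}x_1^2x_2
\]
satisfies \eqref{e:N0}--\eqref{e:Nd} when $36a+12b=-4k-6$ and $c(36a+8b)=-2k/3$. These equations give $|a|+|b|\lesssim k$. So $R=\ell+\Psi$ has $\|R\|\lesssim k^2$, whereas $\|\ell_{1,1}\|\asymp k^{5/2}$.

The projection $R\mapsto\ell$ along the unscaled normal forms therefore loses at least half a derivative. The same holds for the normalized Fischer product of \cite{LS}, for which $\Psi_{3,3}$ is only divided by a factor of size $k^2$. In \cite[\S6.2]{LS} the operator $\mathrm{diag}(\Delta^2,\Delta,I)$ is applied after this projection, and the result is treated as having the same differential order as without it. By Lemma \ref{l:rules}(e), that amounts to assuming that the projection is bounded for $\|\cdot\|$.

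\begin{thebibliography}{KKS79}

\bibitem[Ali89]{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem[Bel90]{Be} V. K. Beloshapka, Construction of the normal form of the equation of a surface of high codimension, \emph{Mat. Zametki} 48 (1990), no. 2, 3--9.

\bibitem[CM74]{CM} S. S. Chern and J. K. Moser, Real hypersurfaces in complex manifolds, \emph{Acta Math.} 133 (1974), 219--271.

\bibitem[DN55]{DN} A. Douglis and L. Nirenberg, Interior estimates for elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 503--538.

\bibitem[ES96]{ES} V. V. Ezhov and G. Schmalz, Normal form and two-dimensional chains of an elliptic CR manifold in $\C^4$, \emph{J. Geom. Anal.} 6 (1996), 495--529.

\bibitem[KKS79]{KKS} M. Kashiwara, T. Kawai and J. Sj\"ostrand, On a class of linear partial differential equations whose formal solutions always converge, \emph{Ark. Mat.} 17 (1979), 83--91.

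\bibitem[LS20]{LS} B. Lamel and L. Stolovitch, Convergence of the Chern-Moser-Beloshapka normal forms, \emph{J. Reine Angew. Math.} 765 (2020), 205--247. All references and comments here concern the version arXiv:1705.04067 of May 2017.

\bibitem[LoS10]{LoSt} E. Lombardi and L. Stolovitch, Normal forms of analytic perturbations of quasihomogeneous vector fields: rigidity, invariant analytic sets and exponentially small approximation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43 (2010), 659--718.

\bibitem[NS66]{NS} D. J. Newman and H. S. Shapiro, Certain Hilbert spaces of entire functions, \emph{Bull. Amer. Math. Soc.} 72 (1966), 971--977.

\bibitem[OSV25]{OSV} P. J. Olver, M. Sabzevari and F. Valiquette, Convergence of normal form power series for infinite-dimensional Lie pseudo-group actions, arXiv:2506.08869.

\bibitem[Sto16]{St} L. Stolovitch, Big denominators and analytic normal forms, with an appendix by M. Zhitomirskii, \emph{J. Reine Angew. Math.} 710 (2016), 205--249; arXiv:1401.1611.

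\end{thebibliography}

\end{document}
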